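\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Scal}{\mathcal S}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\begin{document}
\title{The Hodge metric and Shimura curves of small unitary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lu and Zuo state that a Shimura curve in $\Acal_g$ of unitary rank at most $(2g-22)/7$ is not generically contained in the Torelli locus. We give a short proof, valid for unitary rank less than $(g-6)/3$, in all cases but one. We do not settle the case where the ample part of the Hodge bundle defines a birational map and the Torelli double cover ramifies over the Shimura curve, so the full statement is not proved here. An example shows that the slope inequality on which the original proof of that case rests is false as stated.
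\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the one-dimensional case of the following conjecture.

\begin{conjecture}[Oort]
For large $g$, no Shimura subvariety of $\Acal_g$ of positive dimension is generically contained in the Torelli locus $\Tcal_g$.
\end{conjecture}

A subvariety is \emph{generically contained} in $\Tcal_g$ if it lies in $\Tcal_g$ and contains the Jacobian of a smooth curve. For a Shimura curve $C$, with smooth completion $\ol C$ and set of cusps $\Delta$, the Hodge bundle splits as
\[
E^{1,0}_{\ol C}=A^{1,0}_{\ol C}\oplus F^{1,0}_{\ol C},
\]
where the first summand is ample of rank $r$ and the second is unitary flat of rank $u=g-r$.

Curves with $u$ close to $g$ were treated in \cite{CLZ16}, and curves with $u=0$ in \cite{LZ14}; see also \cite{Pe16}. The main theorem of Chen, Lu and Zuo \cite[Theorem 1.2]{CLZ17} is the assertion
\begin{equation}\label{star}
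u\le \frac{2g-22}{7}\quad\Longrightarrow\quad
C\text{ is not generically contained in }\Tcal_g. \tag{$*$}
\end{equation}
Their argument considers the map $\Phi$ defined by the ample part on a general curve of the family. For $\deg\Phi=1$ it compares a slope inequality with the Miyaoka--Yau inequality. For $\deg\Phi=2$ it uses singularity indices of double cover fibrations, three more slope inequalities, and the hyperelliptic theorem of \cite{LZ14}.

With level structures, the Torelli morphism has degree two onto its image. The family of curves therefore lives on a cover of $C$ of degree at most two. Let $\Lambda$ be the set of ramification points of this cover, cusps excluded. We prove:

\begin{theorem}\label{main}
Let $C\subset\Acal_g$ be a Shimura curve with $u<(g-6)/3$, that is, $r>2u+6$. Suppose that $C$ is generically contained in $\Tcal_g$. Then:
\begin{itemize}
\item[(i)] $\deg\Phi=1$, and the general curve of the family has gonality at least $1+(g-3u)/4$;
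\item[(ii)] $\displaystyle |\Lambda|\ \ge\ \frac{g-3u-2}{2g-2}\,\deg\Omega^1_{\ol C}(\log\Delta)\ >\ 0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $C$ be a Shimura curve with $u\le(2g-22)/7$. Then $C$ is not generically contained in the locus of hyperelliptic or trigonal Jacobians. If no point of $C$ is a product of one or more hyperelliptic Jacobians, then $C$ is not generically contained in $\Tcal_g$.
\end{corollary}

\textbf{This falls short of \eqref{star}: the case $\deg\Phi=1$, $\Lambda\ne\emptyset$ is not excluded.} In \cite{CLZ17} that case depends on a term $2(g-2)|\Lambda|$ in the slope inequality \cite[Theorem 3.2]{CLZ17}, which is stated for every genus. In Section \ref{example} we exhibit a Shimura curve in $\Acal_3$ that violates this inequality, so we cannot use it. The example does not contradict \eqref{star} itself.

The closest recent work is the preprint of Jiaming Chen \cite{Ch26}. It excludes all Shimura curves for $g\ge1000$, by an argument of about sixty pages, most of which concern the case $\Lambda\ne\emptyset$. For $\Lambda=\emptyset$ it obtains $r\le4$ \cite[Theorem 4.1]{Ch26}, which is stronger than our conclusion in that case. We know of no complete proof of \eqref{star} for $11\le g<1000$.

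The simplification offered here is Lemma \ref{key}, an application of the Cauchy--Schwarz inequality on a single fibre. It replaces the whole analysis of hyperelliptic and double cover fibrations. It also replaces Castelnuovo's genus bound in the birational case, and improves the ratio $2/7$ to $1/3$. The final comparison of degrees follows the method of \cite{LZ14,CLZ17}. The isometry property behind Lemma \ref{key} is classical, and the use of an equality case is reminiscent of Kra's work on Teichm\"uller discs \cite{Kr81}. The Hodge metric is also used in \cite[\S7]{Ch26}, with which we have not compared the lemma.

Section \ref{prelim} collects standard facts, Section \ref{exclusion} proves the results above, and Section \ref{example} gives the example.

\subsection*{Notations}
We work over $\mathbb C$, with a full level structure of level $N\ge3$ on $\Mcal_g$ and $\Acal_g$. A Shimura curve is identified with its normalization. Products of Jacobians carry the product polarization, and elliptic curves count as hyperelliptic.

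\section{Preliminaries on Shimura curves and fibred surfaces}\label{prelim}

\subsection{The Higgs bundle of a Shimura curve}
On the upper half-plane covering $C$, the weight one variation of Hodge structure is the orthogonal sum of $r$ copies of the standard variation of rank two and a constant polarized Hodge structure. We use two standard consequences \cite{Sa65,VZ04,Mo11}.
\begin{itemize}
\item[(H1)] At each point of $C$, the spaces $A^{1,0}$ and $F^{1,0}$ are orthogonal for the Hodge metric. The Higgs field along a suitably scaled tangent vector vanishes on $F^{1,0}$ and maps $A^{1,0}$ isometrically onto its complex conjugate $A^{0,1}$.
\item[(H2)] The bundles $A^{1,0}_{\ol C}$ and $F^{1,0}_{\ol C}$ are semistable, of slopes $\frac12\deg\Omega^1_{\ol C}(\log\Delta)>0$ and $0$ respectively.
\end{itemize}

\subsection{The family of curves}\label{family}
Let $C$ be generically contained in $\Tcal_g$, with $g\ge3$. Let $B$ be the smooth projective model of a component of its preimage in $\Mcal_g$ that dominates $C$. By Torelli's theorem the map $j:B\to\ol C$ has degree at most two. The level structure ensures semistable reduction \cite{DM69}, so we obtain a relatively minimal semistable fibration $f:S\to B$ with $S$ smooth. This is the construction of \cite[\S3]{LZ14}.

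Put $\Sigma=j^{-1}(\Delta)$. The fibres over $B\setminus\Sigma$ are of compact type, and $\Lambda$ is the set of ramification points of $j$ in $B\setminus\Sigma$. Write $\omega=\omega_{S/B}$. Pulling back by $j$ gives $f_*\omega=A_B\oplus F_B$, with semistable summands of slopes $\ell>0$ and $0$. By (H2) and the Hurwitz formula,
\begin{equation}\label{degrees}
\deg f_*\omega=r\ell,\qquad d:=\deg\Omega^1_B(\log\Sigma)=2\ell+|\Lambda|.
\end{equation}

\begin{lemma}\label{branch}
The Jacobian of the fibre over a point of $\Lambda$ is a product of hyperelliptic Jacobians.
\end{lemma}
\begin{proof}
The involution of $B$ over $\ol C$ changes the sign of the level structure and leaves the curve unchanged. It therefore lifts to the stable model of $f$. At a point of $\Lambda$ it gives an involution of the fibre acting as $-1$ on the $N$-torsion of the Jacobian. As $N\ge3$, it acts as $-1$ on the Jacobian. Hence it preserves every component of positive genus, with rational quotient.
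\end{proof}

\subsection{The Miyaoka--Yau inequality}
Each node of a fibre over $B\setminus\Sigma$ separates that fibre into parts of genera $i$ and $g-i$, with $1\le i\le g/2$. Let $\delta_1$ count those with $i=1$, and $\delta_h$ those with $i\ge2$. The next bound is due to Lu and Zuo \cite{LZ14}. We include its derivation; compare \cite[Proposition 2.2]{Ch26}.

\begin{proposition}\label{MY}
$\omega^2\le(2g-2)d+2\delta_1+3\delta_h$.
\end{proposition}
\begin{proof}
We use the following theorem \cite{Mi84,La03}. Let $Y$ be a projective surface with rational double points, and let $D$ be a reduced normal crossing divisor in its smooth locus, with $K_Y+D$ nef and big. Then
\[
(K_Y+D)^2\le3e_{\rm orb}(Y\setminus D),
\]
where a singular point with local group $G$ counts as $1/|G|$ in the Euler number $e_{\rm orb}$.

Each elliptic tail of a fibre over $B\setminus\Sigma$ is attached through a chain of $m-1$ rational $(-2)$-curves, for some $m\ge1$, and contributes $m$ to $\delta_1$. Contract the chains with $m\ge2$ to obtain $Y$. Let $D$ consist of the fibres over $\Sigma$ and the tails with $m=1$, and let $t$ be the number of these tails.

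They are disjoint, and each such tail $T$ has $T^2=-1$ and $\omega\cdot T=1$. Since $\omega$ is nef \cite{Ar71} and $d>0$, the divisor $K_Y+D$ is nef and big. The theorem gives
\[
\omega^2+2(2g-2)d+t\le
3\Big((2g-2)d+\delta_1+\delta_h-\sum\big(m-\tfrac1m\big)\Big),
\]
the sum being over the contracted chains. Now use $3(m-\frac1m)\ge m$ for $m\ge2$, and $t+\sum m=\delta_1$.
\end{proof}

\section{Generic exclusion of Shimura curves}\label{exclusion}

Throughout this section $C$ satisfies the hypotheses of Theorem \ref{main}.

\subsection{Set-up}
Let $X$ be a general fibre of $f$. Put $V=H^0(X,\omega_X)$, and let $A\subset V$ be the fibre of $A_B$. Let $Z$ be the base divisor of $A$, and $\Phi:X\to\mathbb P^{r-1}$ the map defined by $A$. By $\deg\Phi$ we mean its degree onto its image. For square-integrable $(1,0)$-forms on $X$ put
\[
\langle a,b\rangle=\sqrt{-1}\int_Xa\wedge\bar b .
\]

By Serre duality the Kodaira--Spencer class is a linear form $\xi$ on $H^0(X,\omega_X^{\otimes2})$. The Higgs field is cup product with this class, so it corresponds to the symmetric form $(a,b)\mapsto\xi(ab)$ on $V$. By (H1), after scaling $\xi$ there is an antilinear isometry $\sigma:A\to A$ such that
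\begin{equation}\label{sigma}
\xi(ab)=\langle a,\sigma b\rangle\qquad(a\in V,\ b\in A).
\end{equation}
For $a,b\in A$, symmetry gives $\langle b,\sigma^2a\rangle=\langle\sigma a,\sigma b\rangle=\langle b,a\rangle$. Thus $\sigma^2=1$, and the fixed space of $\sigma$ has real dimension $r$.

\begin{lemma}\label{key}
Let $x$ be a nonconstant meromorphic function on $X$. Let $k_1$ and $k_2$ be the codimensions in $A$ of
\[
A_1=\{a\in A: xa\in V\}\qquad\text{and}\qquad A_2=\{a\in A: xa\in A\}.
\]
Then $r\le2k_1+2k_2$.
\end{lemma}
\begin{proof}
The conditions $c\in A_2$ and $\sigma(xc)\in A_1$ define a subspace of $A$ of real codimension at most $2k_1+2k_2$. If $r>2k_1+2k_2$, this subspace contains some $c\ne0$ with $\sigma c=c$. Put $a=\sigma(xc)$. Then $xa\in V$, and \eqref{sigma} gives
\[
\|a\|^2=\xi(a\cdot xc)=\xi(xa\cdot c)=\langle xa,c\rangle=\langle a,\bar xc\rangle .
\]
Also $\|\bar xc\|=\|xc\|=\|a\|$. Hence $\|a-\bar xc\|^2=0$. So $\bar x=a/c$ is meromorphic, which is impossible for nonconstant $x$.
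\end{proof}

\begin{lemma}\label{base}
We have $h^0(X,\Ocal(Z))=1$ and $\deg Z\le u$. If $X$ has gonality $k$, then $r\le2u+4(k-1)$.
\end{lemma}
\begin{proof}
Since $\dim V/A=u$, we always have $k_2\le k_1+u$, so Lemma \ref{key} gives $r\le2u+4k_1$. A nonconstant $x\in H^0(\Ocal(Z))$ would have $k_1=0$, contrary to $r>2u$. Thus $h^0(\Ocal(Z))=1$, and Riemann--Roch gives $r\le h^0(\omega_X(-Z))=g-\deg Z$.

If $x$ has polar divisor $D$ of degree $k$, then $h^0(\omega_X(-D))\ge g-k+1$. Hence $k_1\le k-1$.
\end{proof}

\subsection{The case $\deg\Phi\ge2$}
\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
The gonality bound is in Lemma \ref{base}. Suppose that $\deg\Phi\ge2$. Let $\Gamma$ be the normalization of $\Phi(X)$, let $\gamma$ be its genus, and let $M$ be the hyperplane bundle on $\Gamma$. The pull-back of $M$ to $X$ is $\omega_X(-Z)$. Hence
\[
A\subset A':=H^0(\Gamma,M)\subset V,\qquad \deg M\le g-1 .
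\]
If $M$ were special, Clifford's theorem would give $r\le(g+1)/2$, that is, $r\le u+1$. So $M$ is nonspecial, $\dim A'\le g-\gamma$, and $\dim A'/A\le u-\gamma$.

Every curve of genus $\gamma$ has a nonconstant function $x$ whose polar divisor $D$ has degree $k\le(\gamma+3)/2$ \cite[Chapter V]{ACGH}. Take such a function on $\Gamma$ and pull it back to $X$. Multiplication by $x$ maps $A\cap H^0(M(-D))$ into $A'$. Thus $k_1\le k$ and $k_2\le k+u-\gamma$. By Lemma \ref{key},
\[
r\le4k+2u-2\gamma\le2u+6,
\]
a contradiction.
\end{proof}

\subsection{The case $\deg\Phi=1$}
\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
Combine Proposition \ref{MY}, Proposition \ref{slope} below, and \eqref{degrees}. The node terms cancel, and we obtain
\[
(2g+3r-6)\ell\le(2g-2)(2\ell+|\Lambda|),
\]
that is, $(g-3u-2)\ell\le(2g-2)|\Lambda|$. The left side is positive, so $\Lambda\neq\emptyset$. Hence $\deg j=2$ and $\ell=\deg\Omega^1_{\ol C}(\log\Delta)$.
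\end{proof}

\begin{proposition}\label{slope}
$\omega^2\ge(2g+3r-6)\ell+2\delta_1+3\delta_h$.
\end{proposition}
\begin{proof}
Let $\Ical$ and $\Scal$ be the image and the cokernel of the multiplication map
\[
\varrho:S^2(f_*\omega)\longrightarrow f_*(\omega^{\otimes2}).
\]
As $\Phi$ is birational, $X$ is not hyperelliptic, so $\Scal$ is a torsion sheaf by Max Noether's theorem. Riemann--Roch gives
\begin{equation}\label{RR}
\omega^2+\deg f_*\omega=\deg f_*(\omega^{\otimes2})=\deg\Ical+\length\Scal .
\end{equation}

\emph{Step 1: ranks.} We claim that for $W=A$ and for $W=V$, the span $A\cdot W$ of the products satisfies
\begin{equation}\label{ranks}
\dim(A\cdot W)\ge2\dim W+r-3 .
\end{equation}
Take a general $c\in A$, with divisor $Z+H$. Then $H$ is reduced and disjoint from $Z$. By the general position theorem \cite[III.1]{ACGH}, any $r-1$ of its points impose independent conditions on $A$. By Lemma \ref{base}, $\deg H\ge g+r-2$, and the only forms vanishing on $H$ are the multiples of $c$.

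We may therefore choose $\dim W-1$ points of $H$ that impose independent conditions on $W$, and $r-2$ further points $p_1,\dots,p_{r-2}$ of $H$. For $0\le i\le r-2$ choose $a_i\in A$ vanishing at $p_1,\dots,p_i$ and at no other point of $H$. Then:
\begin{itemize}
\item the space $cW$ has dimension $\dim W$ and vanishes on $H$;
\item the space $a_{r-2}W$ vanishes at all the $p_i$, and its restriction to $H$ has dimension at least $\dim W-1$;
\item the $r-2$ products $a_0a_i$, for $0\le i\le r-3$, have independent restrictions to $\{p_1,\dots,p_{r-2}\}$.
\end{itemize}
Adding these dimensions proves \eqref{ranks}.

\emph{Step 2: the image.} Let $\Ical_2\subset\Ical_1\subset\Ical$ be the images of $A_B\otimes A_B$ and $A_B\otimes f_*\omega$. The sheaves $\Ical_2$, $\Ical_1/\Ical_2$ and $\Ical/\Ical_1$ are quotients of $S^2A_B$, $A_B\otimes F_B$ and $S^2F_B$. These bundles are semistable, of slopes $2\ell$, $\ell$ and $0$. By \eqref{ranks},
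\[
\deg\Ical\ge(\rank\Ical_2+\rank\Ical_1)\,\ell\ge(2g+4r-6)\,\ell .
\]

\emph{Step 3: the cokernel.} Consider the stable model of a fibre over $B\setminus\Sigma$. Its versal deformation space is smooth, and each node $e$ persists along a coordinate hyperplane $t_e=0$. Locally $\varrho$ is pulled back from the multiplication map on this space, a map of vector bundles whose target has rank $3g-3$.

At a general point of $t_e=0$ the curve is a union of two smooth curves $X_1,X_2$, of genera $i\le g-i$. Forms supported on different components have product zero. The rank of multiplication there is thus at most
\[
h^0(\omega_{X_1}^{\otimes2})+h^0(\omega_{X_2}^{\otimes2})=3g-3-n_e,
\]
where $n_e=2$ if $i=1$ and $n_e=3$ otherwise. So every minor of size $3g-3$ is divisible by each $t_e^{n_e}$, and hence by their product.

On $B$, the order of $t_e$ is the number of nodes of the fibre of $f$ lying over $e$. The local length of $\Scal$ is the least order of such a minor. Therefore $\length\Scal\ge2\delta_1+3\delta_h$.

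Inserting Steps 2 and 3 in \eqref{RR}, with $\deg f_*\omega=r\ell$, proves the proposition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The hypothesis forces $g\ge11$ and $g-3u\ge(g+66)/7\ge11$. If $C$ is generically contained in $\Tcal_g$, Theorem \ref{main} shows that the general curve has gonality at least $4$ and that $\Lambda\ne\emptyset$. Now apply Lemma \ref{branch}.
\end{proof}

\section{The ramified case and a pencil of quartics}\label{example}

\subsection{The example}
For a family representing a Shimura curve, with $\deg\Phi=1$ and no singular fibres of compact type, \cite[Theorem 3.2]{CLZ17} asserts that
\begin{equation}\label{false}
\omega^2\ge\frac{7r+3g-12}{2r}\deg f_*\omega+2(g-2)|\Lambda| .
\end{equation}
The last term is carried over there from \cite{LZ14}. For $g=r=3$ the assertion reads $\omega^2\ge3\deg f_*\omega+2|\Lambda|$.

\begin{proposition}
There is a Shimura curve generically contained in $\Tcal_3$, with $r=3$, $\deg\Phi=1$ and no singular fibres of compact type, for which
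\[
\Lambda\ne\emptyset\qquad\text{and}\qquad\omega^2=3\deg f_*\omega+|\Lambda| .
\]
In particular \eqref{false} fails for it.
\end{proposition}
\begin{proof}
We use the classical pencil of quartics with octahedral symmetry. Put $Q=x^2+y^2+z^2$ and $G=x^2y^2+y^2z^2+z^2x^2$, and let
\[
X_s=\{Q=sw,\ \ w^2+G=0\}\subset\mathbb P(1,1,1,2),\qquad s\in\mathbb P^1 .
\]
The curve $X_0$ is a double cover of the conic $Q=0$ branched at eight distinct points, so it is smooth and hyperelliptic. For $s\ne0$ we get the plane quartic $Q^2+s^2G=0$, read as $G=0$ at infinity. This is singular only for $s^2=-3$ (two conics), $s^2=-4$ (four lines) and $s=\infty$ (irreducible with three nodes). These fibres are stable and not of compact type.

Signed permutations of $x,y,z$ give an action of $\mathfrak S_4$ on $X_s$. The representation on $H^0(\omega_{X_s})$ is irreducible and real, so its symmetric square has a one-dimensional space of invariants. The fixed locus of $\mathfrak S_4$ in Siegel space is thus one-dimensional, and its image is a Shimura curve $C$; cf.\ \cite{FGP15}. The Jacobians of our nonconstant family are dense in $C$. Irreducibility gives $r=3$, and so $\deg\Phi=1$.

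For $s\ne0$ the multiplication map is an isomorphism, since $X_s$ is a plane quartic. Near $s=0$, adjunction gives $\omega_{X_s}=\Ocal(1)$. The bicanonical sections are then generated by $w$ and the quadrics in $x,y,z$, with the single relation $Q=sw$. So the cokernel is generated by $w$ with the relation $sw=0$, and it has length one.

Choose a connected finite cover $B'$ of the $s$-line, unramified over the smooth fibres, which carries a level structure. It maps onto the curve $B$ of \S\ref{family}. The cokernel commutes with base change, and it has length one at each point above $s=0$. Hence $B'\to B$ is unramified at these points. Moreover $\Scal$ has length one at each hyperelliptic point of $B$ and vanishes elsewhere.

The substitution $(s,w)\mapsto(-s,-w)$ restricts to the hyperelliptic involution of $X_0$. For small $s$ it therefore identifies $X_s$ with $X_{-s}$ while negating the level structure. Thus $j$ ramifies at the hyperelliptic points. By Lemma \ref{branch} there are no other points in $\Lambda$, so $\length\Scal=|\Lambda|>0$.

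Finally $\Ical\cong S^2(f_*\omega)$ has degree $4\deg f_*\omega$. The Riemann--Roch identity \eqref{RR} gives the stated equality.
\end{proof}

As a check, the semistable model over the $s$-line is the blow-up in eight points of the minimal resolution of $w^2+G=0$, a nodal del Pezzo surface of degree two. It has $\omega^2=-6+16=10$ and $\deg f_*\omega=3$, and it has one hyperelliptic fibre. Inequality \eqref{false} would give $10\ge11$.

\subsection{What remains}
\begin{remark}
The factor $2$ in \eqref{false} is essential to the method. Suppose, in the setting of Theorem \ref{main}, that all fibres over $\Lambda$ are smooth. Noether's formula gives $\omega^2\le12r\ell$.

If $\Scal$ had length at least $2(g-2)$ at each point of $\Lambda$, this bound and the inequalities of Section \ref{exclusion} would give $(g-2)(g-3u-2)\le7g-9u+6$. That is impossible for $u<(2g-22)/7$.

However, the corank of multiplication on a smooth hyperelliptic curve is only $g-2$. With this value the same inequalities give
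\[
(g-3u-2)\,\ell\le g\,|\Lambda|,\qquad (g-2)\,|\Lambda|\le(7g-9u+6)\,\ell .
\]
Both hold when $|\Lambda|=\ell$, whatever the genus. A proof of \eqref{star} in full therefore needs an additional argument at the points of $\Lambda$.
\end{remark}

\end{document}
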